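\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\wsum}{\sideset{}{^*}\sum}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the number of ordinary circles in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $n$ points in $\C^2$, not all on a line or circle, determine at least $\frac14n^2-2n-O_\eps(1)$ ordinary circles, provided that no isotropic line contains more than $(\frac14-\eps)n$ of them.
The bound is tight up to the constant term, and the condition cannot be relaxed to $\frac14n$.
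For large sets with no two points on an isotropic line we find the exact minimum.
Such results were known only in $\R^2$, where they rest on a theorem of Green and Tao that has no known complex analogue.
\end{abstract}

\section{Introduction}

By the Sylvester--Gallai theorem, a finite set in $\R^2$ that is not collinear has an \emph{ordinary line}, one that meets it in exactly two points.
Green and Tao \cite{GT} showed that a large set of $n$ points has at least $n/2$ such lines, and they described the sets that have few.
These results depend on the order of the real numbers.
In $\C^2$ there are arbitrarily large non-collinear sets without an ordinary line, and no classification of them is known.

A circle is \emph{ordinary} if it meets the given set in exactly three points.
After work of Elliott \cite{E} and of B\'alintov\'a and B\'alint \cite{BB}, Zhang \cite{Z} proved that $n$ points in $\R^2$, not all on a line or circle, determine at least $\frac19\binom n2$ ordinary circles.
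Nassajian Mojarrad and de Zeeuw \cite{MZ} obtained the bound $\frac14n^2-O(n)$.
Lin, Makhul, Nassajian Mojarrad, Schicho, Swanepoel and de Zeeuw \cite{LMMSSZ} then found the exact minimum for large $n$, along with a structure theorem for sets with at most $Kn^2$ ordinary circles.
The range of $K$ was extended by Ball \cite{B}, and by Lin and Swanepoel \cite{LS} to $n\ge CK^8$.
All of this work goes back to the Sylvester--Gallai theorem or to the Euler formula argument behind it, so it is confined to the real plane.

We prove that the theorem on ordinary circles, unlike the one on ordinary lines, holds over $\C$.
A \emph{circle} in $\C^2$ is a curve $(x-a)^2+(y-b)^2=r$ with $r\ne0$.
We use the coordinates $z=x+iy$ and $w=x-iy$.
The lines on which $z$ or $w$ is constant are called \emph{isotropic}.
A set is \emph{proper} if no two of its points lie on an isotropic line, that is, if no two are at distance zero.
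Every subset of $\R^2$ is proper.

\begin{theorem}\label{thm:main}
Let $\eps>0$. Suppose that $n$ points in $\C^2$ are not all on a line or circle, and that no isotropic line contains more than $(\frac14-\eps)n$ of them.
Then they determine at least $\frac14n^2-2n-O_\eps(1)$ ordinary circles.
\end{theorem}

By Construction \ref{constr:double}, the bound is tight up to the constant term when $4$ divides $n$.
By Construction \ref{constr:four}, a set with $\frac14n$ points on an isotropic line may have no ordinary circle at all.
For proper sets, the exact formula of \cite{LMMSSZ} remains true.

\begin{theorem}\label{thm:exact}
For large $n$, the minimum number of ordinary circles of a proper set of $n$ points in $\C^2$, not all on a line or circle, is
\[
\tfrac14n^2-\tfrac32n,\qquad \tfrac14n^2-\tfrac34n+\tfrac12,\qquad \tfrac14n^2-n,\qquad \tfrac14n^2-\tfrac54n+\tfrac32
\]
for $n\equiv0,1,2,3\pmod4$, respectively.
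\end{theorem}

Both theorems come from the following structure theorem, in which $K$ is unrestricted.
Quartics and their groups are defined in Section \ref{sec:sphere}.

\begin{theorem}\label{thm:structure}
Let $\eps>0$ and $K\ge1$.
Let $P$ be a set of $n$ points in $\C^2$ with at most $(\frac14-\eps)n$ on any isotropic line.
If $P$ has at most $Kn^2$ ordinary circles, then it differs in $O_\eps(K)$ points from one of the following:
\begin{itemize}
\item[$(i)$] a subset of a line or circle;
\item[$(ii)$] a coset $x+H$ of a finite subgroup of an irreducible quartic, with $4x\in H$;
\item[$(iii)$] a double polygon (see Construction \ref{constr:double}).
\end{itemize}
\end{theorem}

We have not estimated the threshold in Theorem \ref{thm:exact}, and the exact minimum for small $n$ remains open even in $\R^2$.
We do have a Sylvester--Gallai theorem for every $n$.

\begin{theorem}\label{thm:exist}
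Every finite proper set in $\C^2$ that does not lie on a line or circle has an ordinary circle.
\end{theorem}

These statements carry over to any field of characteristic zero, since its finitely generated subfields embed in $\C$.

Our proofs study the slopes $s_{ab}=(z_a-z_b)/(w_a-w_b)$, which satisfy $s_{ab}s_{cd}=s_{ac}s_{bd}$ for concyclic points.
If there are few ordinary circles, then a quadratic identity shows that the suitably normalized logarithms of $s_{ab}$ and $s_{cd}$ are nearly opposite for most concyclic quadruples.
Unless most points lie on a quartic, the Guth--Katz theorem then forces the slopes into a group of bounded rank, and this contradicts the theory of unit equations.

The use of positivity in place of order is in the spirit of the rank bounds of \cite{BDWY}, and Lemma \ref{lem:flat} is modeled on the link between expansion of small sets and eigenvalue multiplicity in \cite{LOT,Mi}.
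Once the quartic is found, we follow the plan of \cite{GT,LMMSSZ}; Cohen \cite{C} treated ordinary lines of complex sets lying on a curve with similar tools.

\begin{construction}[Double polygons]\label{constr:double}
Let $\mu_m$ be the group of $m$-th roots of unity, and take $\lambda\ne0,1$ and $t$ with $\lambda t^2\in\mu_m$.
In the coordinates $(z,w)$, put
\[
D=\{(u,u):u\in\mu_m\}\cup\{(v,\lambda v):v\in t\mu_m\}.
\]
A \emph{double polygon} is the image of such a set in $\PP^1\times\PP^1$ under a map $(z,w)\mapsto(\varphi(z),\psi(w))$, where $\varphi$ and $\psi$ are M\"obius transformations.
The pairs of concentric regular polygons in \cite{Z,MZ,LMMSSZ} are examples.
A non-real example is given by an even $m\ge4$ with $t=1$ and $\lambda=e^{4\pi i/m}$.
It has $n=2m$ points, at most two on any isotropic line, and the count in Section \ref{sec:extremal} shows that it has at most $\frac14n^2-2n$ ordinary circles.
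\end{construction}

\begin{construction}[Four isotropic lines]\label{constr:four}
For $m\ge 2$, take the $n=4m$ points $(0,\zeta)$, $(\infty,\zeta)$, $(\zeta,0)$, $(\zeta,\infty)$ with $\zeta\in\mu_m$.
If the graph of a M\"obius transformation passes through $(0,w_0)$, $(\infty,w_1)$, $(z_0,0)$, $(z_1,\infty)$, then $w_0/w_1=z_0/z_1$.
Hence a graph that contains three of the $n$ points contains a fourth.
Circles are such graphs, so moving the set into $\C^2$ by a map $(\varphi,\psi)$ gives a set without ordinary circles.
\end{construction}

\section{Tools}

\subsection{Circles as plane sections}\label{sec:sphere}

We embed $\C^2$ in the smooth quadric $X=\PP^1\times\PP^1\subset\PP^3$ by $(z,w)\mapsto[1:z:w:zw]$, and we write $\infty$ for the point $(\infty,\infty)$.
The lines on $X$ are the isotropic lines, and a tangent plane meets $X$ in two of them.
Any other plane meets $X$ in the graph of a M\"obius transformation, which we call a \emph{generalized circle}.
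This is a line of $\C^2$ if it contains $\infty$, and a circle otherwise.
Generalized circles are proper sets, and every proper triple lies on exactly one.
Points on a common generalized circle are \emph{concyclic}.
The maps $(\varphi,\psi)$ extend to projective transformations of $\PP^3$.

A \emph{quartic} is the intersection of $X$ with another quadric, that is, a possibly reducible curve of bidegree $(2,2)$; these are the bicircular quartics of \cite{LMMSSZ}.
The defining forms make up a vector space of dimension nine.
The components of a quartic can be isotropic lines, generalized circles, twisted cubics, or the whole curve.

The smooth points of an irreducible quartic form an abelian group with at most four elements of order dividing two.
Four smooth points, counted with multiplicity, form a plane section exactly when their sum is zero (see \cite[Section 3]{LS}).

Two generalized circles behave similarly.
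A map $(\varphi,\psi)$ sends them to $C:w=z$ and either $C':w=\lambda z$ or $C':w=z+1$.
Take points of $C\setminus C'$ with $z$-coordinates $u_1,u_2$, and points of $C'\setminus C$ with $z$-coordinates $v_1,v_2$.
Substituting into the equation of a plane shows that they form a plane section exactly when
\begin{equation}\label{eq:twocircles}
u_1u_2=\lambda v_1v_2,\qquad\text{respectively}\qquad u_1+u_2=v_1+v_2+1.
\end{equation}
So we can identify both $C\setminus C'$ and $C'\setminus C$ with one group, $\C^*$ or $\C$, in such a way that the condition is again that the four points add up to the identity.

\subsection{Slopes and additive functions}

Let $P\subset\C^2$ have $n$ points, and let $E$ be the set of its unordered proper pairs.
We write $oc(P)$ for the number of ordinary circles.
A \emph{three-point circle} is a generalized circle with exactly three points of $P$.
At most $n^2/6$ of these are lines, and the rest are the ordinary circles.

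For $ab\in E$ let $s_{ab}=(z_a-z_b)/(w_a-w_b)$.
Whenever the four slopes involved are defined, put
\[
\rho(a,b,c,d)=\frac{s_{ab}s_{cd}}{s_{ac}s_{bd}}.
\]
For concyclic points $\rho=1$, because M\"obius transformations preserve cross-ratios.

We call $\sigma:E\to\R^r$ \emph{additive} if $\sigma_{ab}+\sigma_{cd}=\sigma_{ac}+\sigma_{bd}$ for all distinct concyclic $a,b,c,d\in P$.
Thus $\sigma_{ab}=\pi(s_{ab})$ is additive for any homomorphism $\pi$ from the group generated by the slopes to $\R^r$.
Two functions on $E$ are \emph{equivalent} if their difference has the form $f(a)+f(b)$; this preserves additivity.
A function $x$ is \emph{balanced} if $\sum_bx_{ab}=0$ for all $a$.
Every function is equivalent to a balanced one, namely the one that minimizes $\sum_E|x_{ab}|^2$.

Give an ordered quadruple $(a,b,c,d)$ of distinct concyclic points the \emph{weight} $1/(k-3)$, where $k$ is the number of points of $P$ on its generalized circle.
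We write $\sum^*$ for weighted sums over these quadruples.
If we fix a proper triple in any three positions, the total weight is $0$ when the triple spans a three-point circle, and $1$ otherwise.
By symmetry, every $x:E\to\R^r$ satisfies
\begin{equation}\label{eq:identity}
\wsum\langle x_{ab}+x_{cd},\,x_{ac}+x_{bd}\rangle=4\sideset{}{'}\sum\langle x_{ab},x_{ac}\rangle,
\end{equation}
where $\sum'$ runs over the ordered proper triples that do not span a three-point circle.

Now let $x$ be balanced, and extend it by zero outside $E$.
The indicator that $bc$ is proper equals $1-[z_b=z_c]-[w_b=w_c]+[b=c]$.
So, with $L$ running over the isotropic lines,
\begin{equation}\label{eq:balanced}
\sum_{(a,b,c)\text{ proper}}\langle x_{ab},x_{ac}\rangle=2\sum_E|x_{ab}|^2-\sum_a\sum_L\Big|\sum_{b\in L}x_{ab}\Big|^2.
\end{equation}
If $P$ is proper, the right side is $-2\sum_E|x_{ab}|^2$.

\subsection{Four known results}

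The first is the theorem of Guth and Katz \cite{GK}, in the form given by Koll\'ar \cite[Theorem 4]{K}.

\begin{theorem}\label{thm:GK}
Suppose that of $m$ lines in $\C^3$, at most $c\sqrt m$ lie in any plane and at most $2c\sqrt m$ lie in any quadric.
Then they have at most $(29.1+c/2)m^{3/2}$ intersection points.
\end{theorem}

\begin{lemma}\label{lem:classes}
Any set of at most $N$ lines in $\PP^3$ contains disjoint classes, each concurrent or contained in a smooth quadric, with the following property.
Apart from $O(N^{3/2})$ exceptional planes, a plane that contains at least two of the lines has all its lines in one class.
\end{lemma}
\begin{proof}
Pass to the dual space.
As long as some plane or irreducible quadric contains more than $\sqrt N$ of the remaining lines, remove these lines as a class.
This creates at most $\sqrt N$ classes.
The $m$ lines left over have $O(N^{3/2})$ intersection points, by Theorem \ref{thm:GK} with $c=\sqrt{N/m}$.
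A line meets the surface of each class removed before it in at most two points, which accounts for at most $2N^{3/2}$ further points.
Finally we discard the classes on cones, at the cost of one point each.
Dualizing back gives the lemma.
\end{proof}

Every vanishing sum of nonzero terms splits into \emph{minimal} vanishing subsums, those with no smaller nonempty vanishing subsum.
These are controlled by a theorem of Evertse, Schlickewei and Schmidt \cite[Theorem 1.1]{ESS}.

\begin{theorem}\label{thm:ESS}
Fix $c_1,\dots,c_k\in\C^*$ and a subgroup $\Gamma\subset\C^*$ of rank at most $r$.
Among the minimal vanishing sums $c_1x_1+\dots+c_kx_k=0$ with all $x_i\in\Gamma$, each ratio $x_i/x_j$ takes $O_{k,r}(1)$ values.
\end{theorem}

The next result is due to Raz, Sharir and de Zeeuw \cite[Section 6]{RSZ}, and the last is \cite[Proposition A.5]{GT}.

\begin{theorem}\label{thm:RSZ}
Let $\gamma_1,\gamma_2,\gamma_3\subset\C^2$ be irreducible curves of bounded degree, not necessarily distinct, whose union is not a line or a cubic.
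If $S_i\subset\gamma_i$ have at most $n$ points each, then $S_1\times S_2\times S_3$ contains $O(n^{11/6})$ collinear triples of distinct points.
\end{theorem}

\begin{lemma}\label{lem:coset}
Let $A,B,A'$ be subsets of an abelian group with sizes within $K$ of $m$, where $K/m$ is below a small absolute constant.
Suppose that $a+b\in A'$ for all but $Km$ pairs $(a,b)\in A\times B$.
Then $A$ and $B$ differ in $O(K)$ elements from cosets of one finite subgroup.
\end{lemma}

\section{One ordinary circle}

We first prove Theorem \ref{thm:exist}, which shows the role of \eqref{eq:identity} in the simplest setting.
Suppose that $P$ is proper, not on a line or circle, and has no ordinary circle.
Then every three-point circle is a line, so each pair lies on at most one of them.

Let $\sigma$ be the balanced function equivalent to $\log|s_{ab}|$.
It is additive, so the left side of \eqref{eq:identity} is a sum of squares.
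A three-point circle whose pairs have values $p,q,r$ contributes $2(pq+qr+rp)\ge-(p^2+q^2+r^2)$ to the sum in \eqref{eq:balanced}.
Therefore
\[
0\le\sideset{}{'}\sum\sigma_{ab}\sigma_{ac}\le-2\sum_E\sigma_{ab}^2+\sum_E\sigma_{ab}^2,
\]
and $\sigma=0$. This means that $|z_a-z_b|=g_ag_b|w_a-w_b|$ for some positive numbers $g_a$.

Fix $p\in P$ and put $z'=1/(z-z_p)$ and $w'=1/(w-w_p)$.
Then $|z'_a-z'_b|=g_p^{-2}|w'_a-w'_b|$ for all $a,b\ne p$, so the $z'_a$ and the $w'_a$ are related by a Euclidean similarity.
Hence there is a M\"obius transformation $\psi$ such that $w=\psi(z)$ throughout $P$, or $w=\psi(\bar z)$ throughout $P$.
The first is excluded by assumption.
In the second case we apply $\psi^{-1}$ to the second coordinate.
Then $P$ lies on the real sphere $w=\bar z$, and all its three-point circles pass through one point $q\in X\setminus P$.

If $q$ is on the real sphere, we move it to $\infty$ and obtain a set in $\R^2$ that contradicts Zhang's bound.
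If not, the three-point circles also contain the conjugate point $(\bar w_q,\bar z_q)\ne q$, so each point of $P$ lies on at most one of them.
But each point lies on at least three, by inversion and Melchior's theorem \cite{Me} that a non-collinear real set has at least three ordinary lines. \qed

\section{Finding a quartic}

The heart of the paper is the following theorem, which needs no assumption on isotropic lines.

\begin{theorem}\label{thm:quartic}
For every $0<\beta<1$ there is a $\delta>0$ such that the following holds.
If $P\subset\C^2$ has $n\ge1/\delta$ points and $oc(P)\le\delta n^3$, then some quartic contains more than $(1-\beta)n$ points of $P$.
\end{theorem}

\subsection{The rank of the slopes}

For a finite set $Q\subset\C^2$, let $\Gamma(Q)$ be the group generated by all $\rho(a,b,c,d)$ with $a,b,c,d\in Q$.

\begin{lemma}\label{lem:rank}
For every $r$ there is an $M\ge9$ such that $\Gamma(Q)$ has rank at least $r$ whenever $Q$ has at least $M$ points and does not lie on a quartic.
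\end{lemma}
\begin{proof}
Suppose that the rank is less than $r$ and that $Q$ is not on a quartic. We show that $|Q|=O(1)$, with constants depending on $r$.
For fixed $a,b\in Q$ and varying $x\in Q$, the ratio $s_{xa}/s_{xb}$ stays in one coset of $\Gamma(Q)$.
This lets us apply Theorem \ref{thm:ESS} to the equations below, after dividing by one of the terms.

First take an isotropic line, say $z=z_0$.
There are three points $a_1,a_2,a_3\in Q$ off this line with distinct $w$-coordinates, since otherwise three isotropic lines forming part of a quartic would cover $Q$.
On the line, the three functions $1/s_{xa_i}$ are linear in $w_x$ and pairwise non-proportional.
They satisfy a linear relation with nonzero coefficients, so the line contains $O(1)$ points of $Q$.

We may now choose a proper quadruple of points $a_i=(z_i,w_i)$ in $Q$, and all but $O(1)$ points $x\in Q$ form a proper pair with each $a_i$.
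Put $y_i=s_{xa_i}$.
Since $z_x-z_i=y_i(w_x-w_i)$, the matrix with rows $(1,z_i,y_i,y_iw_i)$ is singular.
Expanding its determinant gives
\[
\sum_{i<j}\pm(w_i-w_j)(z_k-z_l)\,y_iy_j=0,\qquad\text{where }\{i,j,k,l\}=\{1,2,3,4\}.
\]
If some minimal vanishing subsum contains both $y_iy_j$ and $y_iy_k$, then $y_j/y_k$ is one of $O(1)$ values.
Otherwise the subsums are the three pairs of complementary terms.
Then $y_1y_2/y_3y_4$ and $y_1y_3/y_2y_4$ are among $O(1)$ values, and so is their product $(y_1/y_4)^2$.
An equation $y_j/y_k=\text{const}$ defines a generalized circle, so $Q$ is covered by $O(1)$ generalized circles.

Finally, let $C$ be a generalized circle.
It misses at least three points of $Q$, and we may assume that some $c\in Q\cap C$ forms a proper pair with each of these three.
For such a point $a$, the function $u_a(x)=s_{xa}/s_{xc}$ has degree one on $C$, with its zero at $z=z_a$ and its pole at $w=w_a$.
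The zero and pole determine $a$.
So among the three points there are two, $a$ and $b$, for which none of $u_a$, $u_b$, $u_a/u_b$, $u_au_b$ is constant.
The functions $1,u_a,u_b,u_au_b$ lie in a space of dimension three, so they satisfy a linear relation.
At all but $O(1)$ points of $Q\cap C$, one of the four non-constant functions therefore takes one of $O(1)$ values.
Each has degree at most two, so $|Q\cap C|=O(1)$.
\end{proof}

\subsection{Small sets of pairs expand}

For the rest of this section, suppose that $n\ge1/\delta$ and $oc(P)\le\delta n^3$, but that \emph{every quartic misses at least $\beta n$ points of $P$}.
Implied constants depend only on $\beta$, and $\delta$ is sufficiently small in terms of $\beta$.
There are $O(\delta n^3)$ three-point circles.

For $ab\in E$, let $I(ab)$ be the union of the four isotropic lines through $a$ and $b$.
This is a quartic, so the number $m(ab)$ of points that form a proper triple with $ab$ is at least $\beta n$.
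Similarly, every point lies in at least $\beta n$ proper pairs.
For $S,T\subset E$ define
\[
v(S)=2\sum_{ab\in S}m(ab),\qquad e(S,T)=\wsum[ab\in S]\,[cd\in T].
\]
Then $2\beta n|S|\le v(S)\le e(S,E)+O(\delta n^3)$.

\begin{lemma}\label{lem:expand}
There is an $\eta>0$, depending only on $\beta$, such that all disjoint $S,T\subset E$ with $|S|+|T|\le\eta n^2$ satisfy
\[
2e(S,T)\le(1-\eta)\,v(S\cup T).
\]
\end{lemma}
\begin{proof}
Let $N=|S|+|T|$.
At most $2\sqrt N$ points lie in more than $\sqrt N$ pairs of $S\cup T$.
Deleting the pairs that contain such a point lowers $e(S,T)$ by $O(N^{3/2})$; let $U$ be the set of pairs that remain.
Each pair spans a line in $\PP^3$ that meets $X$ only in its two points.
We apply Lemma \ref{lem:classes} to these lines.

\medskip\noindent{\bf Exceptional planes.}
Let $C$ be a generalized circle containing $k\ge4$ points of $P$ and $h$ pairs of $U$, and let $d_C(a)$ be the number of these pairs that contain $a$.
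The contribution of $C$ to $e(S,T)$ is at most
\[
\frac{h^2}{k-3}\le\frac{4h^2}k\le\sum_ad_C(a)^2.
\]
Fix a constant $k_0$. The exceptional planes with $k\le k_0$ contribute $O(k_0^3N^{3/2})$.
Over all $C$ with $k>k_0$ we have $\sum d_C(a)(d_C(a)-1)\le2N^{3/2}$, since three points determine $C$.
We also have $\sum d_C(a)=O(Nn/k_0)$, since a pair lies on $O(n/k_0)$ such $C$.

\medskip\noindent{\bf Classes.}
Let $W$ be a class. Form a bipartite graph by joining $ab\in S\cap W$ to $cd\in T\cap W$ when the four points are distinct and concyclic.
If there are $g$ edges, the class contributes at most $8g$ to $2e(S,T)$.
Assume $g>0$.
If $W$ is concurrent, its center is then not on $X$, and its pairs are disjoint.
If $W$ lies on a smooth quadric, the neighbors of a given pair belong to one ruling, so they are disjoint as well.
In both cases the union $P(ab)$ of the neighbors of $ab$ satisfies $2\deg(ab)=|P(ab)|\le m(ab)$.

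Call $ab$ \emph{saturated} if $|P(ab)|\ge m(ab)-\beta n/10$.
Then $P(ab)\cup I(ab)$ misses at most $\beta n/10$ points of $P$.
Suppose that $ab$ and $cd$ are adjacent and saturated.
Since $|I(ab)\cap I(cd)|\le8$, the set $P(ab)\cup P(cd)$ misses at most $\beta n/5+8$ points.
If $W$ lies on a quadric, this set lies on a quartic, which contradicts our assumption.

So $W$ is concurrent. Suppose that $cd$ has a second saturated neighbor $a'b'$.
The set $P(cd)$ is disjoint from $P(ab)$ and $P(a'b')$, so all but $\beta n/5$ of its points lie in $I(ab)\cap I(a'b')$.
An isotropic line common to $I(ab)$ and $I(a'b')$ meets the lines $ab$ and $a'b'$ away from their common point, so it lies in the plane that they span.
Thus all but $\beta n/5+O(1)$ points of $P(cd)$ lie in one plane.
If $ab$ also had a second saturated neighbor, then two planes would cover all but $3\beta n/5+O(1)$ points of $P$, which is again a contradiction.

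It follows that at most $|W|$ edges join two saturated pairs.
If $u$ pairs of $W$ are not saturated, then
\[
g\le\tfrac12un+|W|\qquad\text{and}\qquad4g\le\tfrac12v(W)-\tfrac1{10}\beta un.
\]
Eliminating $u$ gives $8g\le v(W)/(1+\beta/20)+2|W|$.

\medskip
Adding up all contributions, we find
\[
2e(S,T)\le\frac{v(S\cup T)}{1+\beta/20}+O\big(k_0^3N^{3/2}+Nn/k_0\big).
\]
Since $v(S\cup T)\ge2\beta Nn$ and $N^{3/2}\le\sqrt\eta\,Nn$, it suffices to take $k_0$ large and then $\eta$ small.
\end{proof}

We now fix an integer $r\ge1/\eta$, take $M$ from Lemma \ref{lem:rank}, and fix $\xi>0$ sufficiently small in terms of $\beta$, $\eta$ and $M$.
All of these depend only on $\beta$, and $\delta$ is chosen after them.

\subsection{Additive functions are nearly flat}

The next lemma shrinks the set on which an additive function is large, at a logarithmic price.

\begin{lemma}\label{lem:tail}
Let $\sigma:E\to\R$ be additive, with $|\sigma|\le1$ outside a set $F$ of at most $\xi^2n^2$ pairs.
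Then there is an equivalent $\sigma'$ with $|\sigma'|=O(\log(1/\delta))$ outside a set of $O(\delta n^2)$ pairs.
\end{lemma}
\begin{proof}
Let $R$ be the set of points in more than $\xi n$ pairs of $F$, and let $Z$ be the set of points on more than $\xi^2n^2$ three-point circles.
Then $|R|\le2\xi n$ and $|Z|=O(\delta n)$.

Fix $a\in R\setminus Z$. Call $(b,c)$ \emph{bad} if $abc$ is proper and $|\sigma_{ab}-\sigma_{ac}|>2$.
In that case either $abc$ spans a three-point circle, or every concyclic quadruple $(a,b,c,d)$ has $bd\in F$ or $cd\in F$.
So there are at most $2\xi^2n^2+4|F|\le6\xi^2n^2$ bad pairs, and at most $6\xi n$ points have more than $\xi n$ bad partners.
There are at least $\beta^2n^2$ choices of $(b,c)$ with $abc$ proper.
We can therefore pick one that is not bad, and in which $b$ and $c$ each have at most $\xi n$ bad partners.

With at most two exceptions, every $x$ with $ax\in E$ forms a proper triple with $ab$ or with $ac$.
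Hence $|\sigma_{ax}-\sigma_{ab}|\le4$ for all but $2\xi n+2$ such $x$.
Put $f(a)=-\sigma_{ab}$.
Do this for every $a\in R\setminus Z$, let $f=0$ elsewhere, and set $\sigma'_{ax}=\sigma_{ax}+f(a)+f(x)$.
Then every point outside $Z$ lies in at most $5\xi n$ pairs with $|\sigma'|>4$.

Let $U_j$ be the set of pairs with $|\sigma'|>8j+4$, and split it by sign into $U_j^+$ and $U_j^-$.
Note that $|U_j|\le|U_0|\le\eta n^2$.
Consider the quadruples $(a,b,c,d)$ with $ab\in U_{j+1}$.
Those that meet $Z$ have total weight $O(\delta n^3)$.
Among the others, those with $ac\in U_0$ or $bd\in U_0$ have total weight at most $20\xi n|U_{j+1}|\le\frac12\eta\,v(U_j)$.
For the rest, additivity shows that $cd$ lies in $U_j$ and has the opposite sign to $ab$.
Lemma \ref{lem:expand} now gives
\[
v(U_{j+1})\le2e(U_j^+,U_j^-)+\tfrac12\eta\,v(U_j)+O(\delta n^3)\le(1-\tfrac12\eta)\,v(U_j)+O(\delta n^3).
\]
So $v(U_j)=O(\delta n^3)$, and hence $|U_j|=O(\delta n^2)$, for some $j=O(\log(1/\delta))$.
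\end{proof}

\begin{lemma}\label{lem:flat}
Let $\sigma:E\to\R^r$ be additive, with $|\sigma|\le1$ outside a set of $O(\delta n^2)$ pairs.
Then there are an equivalent $\sigma'$ and a hyperplane $H$ through the origin such that, outside a set of $O(\delta^{1/4}n^2)$ pairs,
\[
|\sigma'_{ab}|=O(1)\qquad\text{and}\qquad\dist(\sigma'_{ab},H)\le3\delta^{1/4}.
\]
\end{lemma}
\begin{proof}
Let $\bar\sigma$ be obtained from $\sigma$ by setting the exceptional values to zero.
Let $x_{ab}=\bar\sigma_{ab}+f(a)+f(b)$ be the equivalent balanced function, and put $\sigma'_{ab}=\sigma_{ab}+f(a)+f(b)$.
Then $x=\sigma'$ outside $O(\delta n^2)$ pairs.

We claim that $x$ is bounded.
By minimality, $\sum_E|f(a)+f(b)|^2=O(n^2)$.
For a proper triple we have
\[
2f(a)=\big(f(a)+f(b)\big)+\big(f(a)+f(c)\big)-\big(f(b)+f(c)\big),
\]
and averaging over triples gives $\sum_a|f(a)|^2=O(n)$.
The equation $\sum_bx_{ab}=0$ has at least $\beta n$ terms, so it now yields $|f(a)|=O(1)$ for every $a$.

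The quadruples on which $x$ fails to be additive have total weight $O(\delta n^3)$, and there are $O(\delta n^3)$ three-point circles.
So \eqref{eq:identity} and \eqref{eq:balanced} give
\[
\wsum|x_{ab}+x_{cd}|^2\le8\sum_E|x_{ab}|^2+O(\delta n^3)=O(\delta n^3).
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:opposite}
\wsum|x_{ab}+x_{cd}|=O(\delta^{1/2}n^3).
\end{equation}

Put $\theta=\delta^{1/4}$. For $y\in\R^r$, let $B_y$ be the ball of radius $\theta$ around $y$, let $V$ be its volume, and let $S_y=\{ab\in E:x_{ab}\in B_y\}$.
Take a maximal family of disjoint balls $B_y$ with $|S_y|>\eta n^2/2$.
It has fewer than $r$ members, so their centers lie in a hyperplane $H$ through the origin.

Let $\Omega=\{y:\dist(y,H)>2\theta\}$.
For $y\in\Omega$, the sets $S_y$ and $S_{-y}$ are disjoint, and by maximality each has at most $\eta n^2/2$ pairs.
We apply Lemma \ref{lem:expand} to them and integrate over the symmetric set $\Omega$. This gives
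\[
\eta\int_\Omega v(S_y)\,dy\le\int_{\R^r}\big(v(S_y)-e(S_y,S_{-y})\big)\,dy,
\]
where we have used that the last integrand is nonnegative.

On the right, the three-point circles contribute $O(\delta n^3V)$.
A quadruple contributes its weight times the volume of $B_{x_{ab}}\setminus B_{-x_{cd}}$, and this volume is $O(V|x_{ab}+x_{cd}|/\theta)$.
So the right side is $O(\theta n^3V)$ by \eqref{eq:opposite}.
On the left, each pair with $\dist(x_{ab},H)>3\theta$ contributes at least $2\eta\beta nV$.
Hence there are $O(\theta n^2)$ such pairs.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quartic}}

Choose a homomorphism $\pi$ from the group generated by the slopes to $\R^r$, such that any $r$ multiplicatively independent values of $\rho$ on $P$ have linearly independent images.
This is a finite number of conditions, so a generic $\pi$ will do.
Put $\sigma_{ab}=\pi(s_{ab})$.
Call a solid ellipsoid centered at the origin \emph{admissible} if it contains the values of some function equivalent to $\sigma$ on all but $\xi^2n^2$ pairs.

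We first show that the volumes of admissible ellipsoids have a positive infimum.
Let $\mathcal E$ be admissible, with exceptional set $F$.
Discard the at most $2\xi n$ points that lie in more than $\xi n$ pairs of $F$.
From the rest, choose $M$ points one at a time so that no two form a pair of $F$.
Each step excludes fewer than $(M+3)\xi n<\beta n$ points.
So we can choose each of the first nine points outside some quartic through the previous ones, and then the resulting set $Q$ lies on no quartic.

By Lemma \ref{lem:rank}, $Q$ has $r$ multiplicatively independent values of $\rho$.
The vector $\pi(\rho(a,b,c,d))=\sigma_{ab}+\sigma_{cd}-\sigma_{ac}-\sigma_{bd}$ does not change under equivalence.
Thus $4\mathcal E$ contains $r$ linearly independent vectors from a finite set that depends only on $P$ and $\pi$, and the infimum is positive.

Take an admissible ellipsoid whose volume is less than twice the infimum.
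After a linear change of coordinates in $\R^r$, it is the unit ball.
Lemma \ref{lem:tail}, applied to each coordinate, gives a function equivalent to $\sigma$ that is bounded by $\Lambda=O(\log(1/\delta))$ outside $O(\delta n^2)$ pairs.
Apply Lemma \ref{lem:flat} to this function divided by $\Lambda$.
We obtain a function equivalent to $\sigma$ whose values, outside $O(\delta^{1/4}n^2)$ pairs, lie in a centered ellipsoid of volume $O(\Lambda^r\delta^{1/4})$.
For small $\delta$, this ellipsoid is admissible and has less than half the volume of the unit ball.
This contradiction proves the theorem. \qed

\section{The structure theorem}

We begin by showing that points off the quartic are expensive.

\begin{lemma}\label{lem:off}
Let $\gamma$ be a generalized circle, a union of two, or an irreducible quartic.
Suppose that $n$ is large and $|P\setminus\gamma|\le n/100$.
Then $oc(P)\ge0.4\,n^2\,|P\setminus\gamma|$.
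\end{lemma}
\begin{proof}
Fix $p\in P\setminus\gamma$.
An isotropic line meets $\gamma$ in at most two points, so at least $0.49n^2-O(n)$ pairs $ab$ in $P\cap\gamma$ form a proper triple with $p$.

A generalized circle through $p$ meets $\gamma$ in at most four points.
So any other point $p'$ lies on the generalized circle $pab$ for at most $3n/2$ of these pairs.
Letting $p'$ run over $\infty$ and the other points of $P\setminus\gamma$ excludes at most $0.015n^2+O(n)$ pairs.

Projection from $p$ is injective on $X$ away from the two isotropic lines through $p$.
It therefore maps $\gamma$ birationally onto a plane conic, two plane conics, or an irreducible plane quartic.
By Theorem \ref{thm:RSZ}, the plane $pab$ contains a third point of $P\cap\gamma$ for only $O(n^{11/6})$ pairs.
The remaining pairs give at least $0.4n^2$ ordinary circles on which $p$ is the only point of $P\setminus\gamma$.
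\end{proof}

Next, if a generalized circle $C$ contains $m\ge2$ points of $P$, then
\begin{equation}\label{eq:big}
oc(P)\ge\tfrac12(n-m)(m-2)(2m-n-3).
\end{equation}
Indeed, each $p\in P\setminus C$ forms a proper pair with at least $m-2$ points $a\in P\cap C$.
At least $m-3$ generalized circles pass through $p$, $a$ and one more point of $P\cap C$.
At most $n-m$ of them contain $\infty$ or another point of $P\setminus C$.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Constants may now depend on $\eps$.
We can assume that $K/n$ is as small as we like, since otherwise the empty set serves as type $(i)$.
By Theorem \ref{thm:quartic} with $\beta=\min(\eps,1/100)$, some quartic $\gamma$ contains more than $(1-\beta)n$ points.
Four isotropic lines contain at most $(1-4\eps)n$ points, so $\gamma$ has a component that is not an isotropic line.

\bigskip\noindent{\bf Case I:} {\it The curve $\gamma$ is a twisted cubic and an isotropic line.}\\
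The cubic contains at least $3n/4$ points, and a plane meets it in at most three.
So each proper pair on it lies on at least $3n/4-O(1)$ generalized circles with a third point on the cubic.
At most $n/4+1$ of these contain $\infty$ or a point of $P$ off the cubic.
This gives $\Omega(n^3)$ ordinary circles, a contradiction.

\bigskip\noindent{\bf Case II:} {\it The curve $\gamma$ is one generalized circle and at most two isotropic lines.}\\
The generalized circle contains $m\ge(\frac12+\eps)n$ points.
By \eqref{eq:big} we have $n-m=O(K)$, which is type $(i)$.

\bigskip\noindent{\bf Case III:} {\it The curve $\gamma$ is irreducible or consists of two generalized circles.}\\
By Lemma \ref{lem:off} we have $|P\setminus\gamma|=O(K)$.
If there are two generalized circles, apply \eqref{eq:big} to the one with more points.
Either $n-m=O(K)$ and we have type $(i)$, or both contain $n/2\pm O(K)$ points.
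In the latter case, let $A$ and $B$ be the sets of points of $P$ on the two components that are smooth on $\gamma$.
If $\gamma$ is irreducible, let $A=B$ be the set of all such points.
We regard $A$ and $B$ as subsets of the group from Section \ref{sec:sphere}.

All but $O(n^2)$ triples $(a,b,b')\in A\times B\times B$ are proper.
If a proper triple has $-(a+b+b')\notin A$, then its generalized circle is a three-point circle or contains a point of $P\setminus\gamma$.
There are $O(Kn^2)$ such triples.
So for some $b'$, we have $a+b\in-A-b'$ for all but $O(Kn)$ pairs $(a,b)$.

By Lemma \ref{lem:coset}, $A$ and $B$ differ in $O(K)$ points from cosets $x+H$ and $y+H$.
Some triple has $a,b,b'$ and $-(a+b+b')$ all in the respective cosets, so $2x+2y\in H$.
For irreducible $\gamma$ the two cosets coincide, and we have type $(ii)$.
For two generalized circles the group must be $\C^*$, because $\C$ has no nontrivial finite subgroup.
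Then $H=\mu_m$, and after scaling $z$ and $w$ by a common factor we have type $(iii)$.
\end{proof}

\section{Extremal point sets}\label{sec:extremal}

We first count the \emph{three-point planes} of a double polygon $D$, those containing exactly three of its points.
We use the coordinates of Construction \ref{constr:double} with $m\ge4$, so that $D$ lies on $C:w=z$ and $C':w=\lambda z$.
Let $\kappa$ be the number of square roots of $\lambda t^2$ in $\mu_m$.
Then $\kappa=1$ for odd $m$, and $\kappa\in\{0,2\}$ for even $m$.

By \eqref{eq:twocircles}, a three-point plane is tangent to $C$ or $C'$ at a point of $D$ and meets the other curve in two points of $D$.
Each point of $D$ is the point of tangency of $(m-\kappa)/2$ three-point planes and lies on $m-\kappa$ others.
So there are $m(m-\kappa)$ three-point planes, with $\frac32(m-\kappa)$ through each point of $D$.

If $t\notin\mu_m$, then $D$ is proper and no three-point plane is tangent to $X$.
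If $t\in\mu_m$, then also $\lambda\in\mu_m$, and every point of $D$ shares each of its isotropic lines with one other point.
Exactly $2m$ three-point planes are then tangent to $X$, one at each point of $D$.
This verifies the claim in Construction \ref{constr:double}.

\begin{lemma}\label{lem:through}
A point $q\in X\setminus D$ lies on $O(1)$ three-point planes of $D$, unless $\lambda$ is a positive real number and $q$ is $(0,\infty)$ or $(\infty,0)$.
In that case it lies on at most $m$.
\end{lemma}
\begin{proof}
A three-point plane meets $C\cup C'$ only in $D$, so we can assume that $q=(z_0,w_0)\notin C\cup C'$.
By symmetry we consider the planes tangent to $C$.
Those tangent at $(u,u)$ are the level sets of $(z-u)(w-u)/(w-z)$.
The one through $q$ contains $(v,\lambda v)$ exactly when
\begin{equation}\label{eq:uv}
(v-u)(\lambda v-u)=v\,h(u),\qquad\text{where } h(u)=\frac{(\lambda-1)(z_0-u)(w_0-u)}{w_0-z_0}.
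\end{equation}
If $z_0$ or $w_0$ is infinite, we take the limit.

Apply Theorem \ref{thm:ESS} to the minimal vanishing subsum of \eqref{eq:uv} that contains $\lambda v^2$.
For every solution in $\mu_m\times t\mu_m$, one of $v$, $v/u$, $v/u^2$ is among $O(1)$ values.
So if there are more than a certain constant number of planes, then \eqref{eq:uv} holds identically for some $v=cu^j$ with $c\neq0$ and $j\in\{0,1,2\}$.
The two roots $v_1,v_2$ of \eqref{eq:uv} have product $u^2/\lambda$, so we can take $j\le1$.

If $j=0$, comparing the roots and leading coefficient of $h$ gives $q=(c,\lambda c)\in C'$, which we have excluded.
If $j=1$, then $h$ is a constant multiple of $u$, so $q$ is $(0,\infty)$ or $(\infty,0)$.
For these two points, $(v_1+v_2)^2/(v_1v_2)$ equals $4/\lambda$ and $4\lambda$, respectively.
For a three-point plane, $v_1/v_2$ is a root of unity other than $1$, so this number lies in $[0,4)$.
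Hence $\lambda>1$ for the first point and $0<\lambda<1$ for the second.

Exchanging $C$ and $C'$ replaces $\lambda$ by $1/\lambda$ and fixes these two points.
So the three-point planes through $q$ are all tangent to the same one of the two curves, and there are at most $m$ of them.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:exact}]
We can assume that $n$ is large and that $oc(P)\le n^2/3$.
By Theorem \ref{thm:structure}, $P$ differs in $O(1)$ points from a set $D$ of one of the three types, lying on a curve $\gamma$ as in Lemma \ref{lem:off}.
That lemma gives $P\subset\gamma$, which rules out type $(i)$.

Consider the planes that contain exactly three points of $D$ and are tangent to $\gamma$ at one of them.
All but $O(n)$ of these give ordinary circles of $P$.
Indeed, the tangent line to $\gamma$ at $a$ is isotropic for only $O(1)$ points $a$.
For any other $a$, just one plane through this line is tangent to $X$, and just one contains a given point of $X\setminus\{a\}$, such as $\infty$ or a point in which $P$ and $D$ differ.

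\bigskip\noindent{\bf Case I:} {\it The set $D$ is a coset on an irreducible quartic.}\\
For all but $O(n)$ pairs $(a,b)\in D^2$, the points $a$, $b$ and $-2a-b$ of $D$ are distinct.
They span a plane tangent at $a$, and each such plane arises twice.
So $oc(P)\ge\frac12n^2-O(n)$, a contradiction.

\bigskip\noindent{\bf Case II:} {\it The set $D$ is a double polygon, with $m=\frac12n\pm O(1)$.}\\
The three-point planes of $D$ already give $\frac14n^2-O(n)$ ordinary circles.

Suppose that there is a point $p\in P\setminus D$.
By \eqref{eq:twocircles}, a plane through $p$ and a point of $D$ on each of $C$ and $C'$ contains no third point of $D$; this is also clear if $p\in C\cap C'$.
All but $O(n)$ of these $m^2$ planes give further ordinary circles, a contradiction.

Suppose next that there is a point $p\in D\setminus P$ other than $\infty$.
There are $\frac12m^2-O(n)$ planes that contain $p$ and exactly three other points of $D$, and all but $O(n)$ of them give further ordinary circles.
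Then $oc(P)\ge\frac38n^2-O(n)$, again a contradiction.

Therefore $P=D\setminus\{\infty\}$, and $oc(P)$ is the number of three-point planes of $D$ that avoid $\infty$ and are not tangent to $X$.

\bigskip\noindent{\bf Subcase II(a):} {\it The point $\infty$ lies in $D$.}\\
Here $n=2m-1$.
The isotropic lines through $\infty$ do not meet $\C^2$, so $t\notin\mu_m$ and $oc(P)=(m-\kappa)(m-\frac32)$.
This is $\frac14(n-1)(n-2)$ for odd $m$, and at least $\frac14(n-2)(n-3)$ for even $m$.

\bigskip\noindent{\bf Subcase II(b):} {\it The point $\infty$ does not lie in $D$.}\\
Here $n=2m$.
If $P$ is proper, Lemma \ref{lem:through} gives $oc(P)\ge m(m-\kappa)-m$.
This is $\frac14n^2-n$ for odd $m$, and at least $\frac14n^2-\frac32n$ for even $m$.

If $P$ is not proper, then $\lambda\ne1$ is a root of unity, so it is not a positive real number.
Lemma \ref{lem:through} then gives
\[
oc(P)\ge m(m-2)-2m-O(1)=\tfrac14n^2-2n-O(1).
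\]

This proves Theorem \ref{thm:main} and the lower bounds in Theorem \ref{thm:exact}.
The latter are attained by the real constructions of \cite[Theorem 1.1]{LMMSSZ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A. B\'alintov\'a and V. B\'alint, \emph{On the number of circles determined by $n$ points in the Euclidean plane}, Acta Math. Hungar. {\bf 63} (1994), 283--289.

\bibitem{B} S. Ball, \emph{On sets defining few ordinary planes}, Discrete Comput. Geom. {\bf 60} (2018), 220--253.

\bibitem{BDWY} B. Barak, Z. Dvir, A. Wigderson and A. Yehudayoff, \emph{Fractional Sylvester--Gallai theorems}, Proc. Natl. Acad. Sci. USA {\bf 110} (2013), 19213--19219.

\bibitem{C} A. Cohen, \emph{Sylvester--Gallai configurations on algebraic curves in $\C^2$}, arXiv:2508.21241.

\bibitem{E} P. D. T. A. Elliott, \emph{On the number of circles determined by $n$ points}, Acta Math. Acad. Sci. Hungar. {\bf 18} (1967), 181--188.

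\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. {\bf 155} (2002), 807--836.

\bibitem{GT} B. Green and T. Tao, \emph{On sets defining few ordinary lines}, Discrete Comput. Geom. {\bf 50} (2013), 409--468.

\bibitem{GK} L. Guth and N. H. Katz, \emph{On the Erd\H os distinct distances problem in the plane}, Ann. of Math. {\bf 181} (2015), 155--190.

\bibitem{K} J. Koll\'ar, \emph{Szemer\'edi--Trotter-type theorems in dimension 3}, Adv. Math. {\bf 271} (2015), 30--61.

\bibitem{LOT} J. R. Lee, S. Oveis Gharan and L. Trevisan, \emph{Multiway spectral partitioning and higher-order Cheeger inequalities}, J. ACM {\bf 61} (2014), Article 37.

\bibitem{LMMSSZ} A. Lin, M. Makhul, H. Nassajian Mojarrad, J. Schicho, K. Swanepoel and F. de Zeeuw, \emph{On sets defining few ordinary circles}, Discrete Comput. Geom. {\bf 59} (2018), 59--87.

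\bibitem{LS} A. Lin and K. Swanepoel, \emph{Ordinary planes, coplanar quadruples, and space quartics}, J. London Math. Soc. {\bf 100} (2019), 937--956.

\bibitem{Me} E. Melchior, \emph{\"Uber Vielseite der projektiven Ebene}, Deutsche Math. {\bf 5} (1941), 461--475.

\bibitem{Mi} L. Miclo, \emph{On hyperboundedness and spectrum of Markov operators}, Invent. Math. {\bf 200} (2015), 311--343.

\bibitem{MZ} H. Nassajian Mojarrad and F. de Zeeuw, \emph{On the number of ordinary circles}, arXiv:1412.8314.

\bibitem{RSZ} O. E. Raz, M. Sharir and F. de Zeeuw, \emph{Polynomials vanishing on Cartesian products: the Elekes--Szab\'o theorem revisited}, Duke Math. J. {\bf 165} (2016), 3517--3566.

\bibitem{Z} R. Zhang, \emph{On the number of ordinary circles determined by $n$ points}, Discrete Comput. Geom. {\bf 46} (2011), 205--211.

\end{thebibliography}

\end{document}
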